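\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\lrd}{L^2(\mathbb{R}^d)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Operators preserving the Wigner wave front set}
\author{Claude}
\date{Autonomous unpublished manuscript}

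\begin{abstract}
Cordero and Rodino proved that pseudodifferential operators with symbols in $S^0_{0,0}$ do not enlarge the $\tau$-Wigner wave front set, $0<\tau<1$. We characterize all the bounded operators on $\lrd$ with this property, by a necessary and sufficient estimate on the Gabor matrix. For invertible operators the answer is explicit, modulo operators with range in the Schwartz class. If $\tau\ne1/2$, they are exactly the pseudodifferential operators of Cordero and Rodino. For the Wigner distribution, $\tau=1/2$, the class is strictly larger: wave packets may be displaced by any map which, at large scales, is odd and has vanishing Lipschitz constant. As applications we find the largest vector space of micro-local operators containing the identity, and we propagate the Wigner wave front set for Schr\"odinger equations with unbounded perturbations.
\end{abstract}

\maketitle

\section{Introduction}

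The Wigner distribution \cite{Wigner} describes a signal in phase space without an auxiliary window. Being quadratic, it also displays interferences, or \emph{ghosts}, between distant components of the signal. It is the case $\tau=1/2$ of the family
\[
W_\tau f(x,\xi)=\int_{\R^d}e^{-2\pi it\xi}f(x+\tau t)\overline{f(x-(1-\tau)t)}\,dt,\qquad 0<\tau<1 .
\]
Cordero and Rodino \cite{CR} used these distributions to define a counterpart of H\"ormander's global wave front set \cite{Hormander,RW}.

\begin{definition}
Let $f\in\lrd$. A point $\omega\in\R^{2d}\setminus\{0\}$ is not in $WF_\tau(f)$ if it has an open conic neighbourhood $\Gamma$ with $\int_\Gamma|z|^{2N}|W_\tau f(z)|^2dz<\infty$ for all $N\geq0$. We call a bounded operator $T$ on $\lrd$ \emph{$\tau$-micro-local} if
\begin{equation}\label{incl}
WF_\tau(Tf)\subset WF_\tau(f)\qquad\text{for every }f\in\lrd .
\end{equation}
\end{definition}

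Let $\Psi$ be the algebra of the Weyl operators $Op_w(a)$ with $a\in S^0_{0,0}(\R^{2d})$, that is, with $a$ and all its derivatives bounded. The micro-local theorem of \cite[Theorem 1.6 and Section 5.2]{CR} states that \eqref{incl} holds for $T\in\Psi$. Cordero, Giacchi and Rodino \cite{CGR} extended it to covariant shift-invertible metaplectic Wigner distributions, and Giacchi and Tramontana \cite{GT} to all metaplectic Wigner distributions. These two papers also treat Schr\"odinger propagators, for quadratic Hamiltonians with perturbations in $\Psi$. In all these wave front inclusions the operator belongs to $\Psi$, up to a metaplectic factor, and the condition is only shown to be sufficient.

Here we determine exactly which operators satisfy \eqref{incl}. Put $n=2d$, $g(t)=2^{d/4}e^{-\pi t^2}$, and $g_u(t)=e^{2\pi i\xi t}g(t-x)$ for $u=(x,\xi)\in\Rn$. The \emph{Gabor matrix} of $T$ is
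\[
\cM(v,u)=\la Tg_u,g_v\ra,\qquad u,v\in\Rn .
\]
The packets $g_u$ and $g_{u'}$ interfere at the $\tau$-midpoint
\[
m(u,u')=Eu+E'u',\qquad E=\begin{pmatrix}(1-\tau)I_d&0\\0&\tau I_d\end{pmatrix},\quad E'=I-E,
\]
and at $m(u',u)$. Hence $W_\tau(g+g_u+g_{u'})$ is concentrated near the finite set
\[
\Lambda(u,u')=\{0,\ u,\ Eu,\ E'u,\ u',\ Eu',\ E'u',\ m(u,u'),\ m(u',u)\}.
\]
For $z\ne0$, $0<\eps<\pi/2$ and $\delta>0$ we consider the convex cone and the truncated cone
\[
\Gamma_\eps(z)=\{w\neq0:\angle(w,z)<\eps\},\qquad \Gamma_{\eps,\delta}(z)=\{w\in\Gamma_\eps(z):|w|>|z|^\delta\}.
\]

\begin{theorem}\label{T1}
Let $0<\tau<1$. A bounded operator $T$ on $\lrd$ is $\tau$-micro-local if and only if for every $\eps$ and $N$ there exist $\delta,C>0$ such that
\begin{equation}\label{crit}
\iint_{\Lambda(u,u')\cap\Gamma_{\eps,\delta}(z)=\emptyset}|\cM(v,u)\cM(v',u')|^2\,du\,du'\le C|z|^{-N}
\end{equation}
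for all $v,v'\in\Rn$ such that $z=m(v,v')$ has $|z|\geq1$.
\end{theorem}

For invertible operators, condition \eqref{crit} can be solved. Let $\cB_\tau$ be the set of the maps $b:\Rn\to\Rn$ such that for every $\eps>0$ there is $C_\eps$ with
\begin{equation}\label{Btau}
|m(b(v),b(v'))|\le\eps|m(v,v')|+C_\eps,\qquad v,v'\in\Rn .
\end{equation}
For the Wigner distribution this reads $|b(v)+b(v')|\le\eps|v+v'|+C_\eps$. Write $\la z\ra=(1+|z|^2)^{1/2}$, and let $\cG_\tau$ be the class of the bounded operators satisfying, for some $b\in\cB_\tau$ and every $N$,
\begin{equation}\label{Gtau}
|\cM(v,u)|\le C_N\la u-v-b(v)\ra^{-N},\qquad u,v\in\Rn .
\end{equation}
Estimates of this form are used in \cite{CGNR} to define Fourier integral operators. Finally, $\cR$ denotes the space of the bounded operators on $\lrd$ with range in $\cS(\R^d)$.

\begin{theorem}\label{T2}
Let $0<\tau<1$.
\begin{itemize}
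\item[(i)] Every operator in $\cG_\tau+\cR$ is $\tau$-micro-local.
\item[(ii)] If $T$ is invertible on $\lrd$ and $\tau$-micro-local, then $T\in\cG_\tau+\cR$, and $WF_\tau(Tf)=WF_\tau(f)$ for all $f\in\lrd$. If $T$ is also unitary, then $T\in\cG_\tau$.
\item[(iii)] For $\tau\ne1/2$ we have $\cG_\tau=\Psi$. The class $\cG_{1/2}$ contains $\Psi$, and it contains unitary operators which are not in $\Psi+\cR$.
\end{itemize}
\end{theorem}

Thus, when $\tau\neq1/2$, the theorem of \cite{CR} has an exact converse for unitary operators. For the Wigner distribution it does not: multiplication by $e^{i\la x\ra^{\alpha}}$, $1<\alpha<2$, preserves $WF_{1/2}$. Parity is essential here, since multiplication by $e^{ix_1\la x\ra^{\alpha-1}}$ is not micro-local. The new operators cannot be combined linearly with the identity, as the next result shows.

\begin{corollary}\label{C3}
Let $0<\tau<1$. If $T$ is $\tau$-micro-local and $\|T-I\|<1$, then $T\in\Psi+\cR$. Consequently $\Psi+\cR$ is the largest vector space of $\tau$-micro-local operators containing the identity.
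\end{corollary}

In Section 2 we express $WF_\tau$ through the short-time Fourier transform (STFT). Theorem \ref{T1} is proved in Section 3. It also holds for the distributions considered in \cite{CGR}, see Remark \ref{cov}; the remaining ones in \cite{GT} are not treated here. Section 4 is devoted to invertible operators. Section 5 contains the proof of Corollary \ref{C3}, examples, and the application to Schr\"odinger equations.

Some of the ideas come from other fields. The midpoint rule for interferences is classical in signal analysis, cf.\ \cite{BDO}. Lemma \ref{rect} is an elementary case of the density theorem for semi-algebraic relations in \cite{FGLNP}. Extracting a large-scale map from an operator is the method used for the rigidity of Roe algebras \cite{SW}, and the volume count in Lemma \ref{flat} is in the spirit of Ramanathan and Steger \cite{RS}.

\section{Preliminaries and wave front sets}

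\textbf{Notations.} We fix $\tau\in(0,1)$ and set $\tau_0=\min\{\tau,1-\tau\}$ and $Q=-(E')^{-1}E$, so that
\[
m(v,v)=v,\qquad m(v,Qw)=E(v-w).
\]
The standard symplectic form is $\sigma(z,w)=Jz\cdot w$. We write $B(z,r)$ for an open ball and $|A|$ for Lebesgue measure. The symbol $O(r^{-\infty})$ means $O(r^{-N})$ for every $N$. Non-negative integrable functions are identified with measures.

\subsection{The Gabor matrix}
We refer to \cite{Grochenig} for the following facts. The STFT $Vf(u)=\la f,g_u\ra$ is an isometry from $\lrd$ into $L^2(\Rn)$. A function $f$ is in $\cS$ exactly when $Vf$ decays rapidly, and $V^*$ maps rapidly decaying functions into $\cS$. Since $|\la g_u,g_v\ra|=G(u-v)$ with $G(u)=e^{-\pi|u|^2/2}$, we have
\begin{equation}\label{repr}
|VV^*F|^2\le\|G\|_1\,|F|^2*G,\qquad F\in L^2(\Rn).
\end{equation}
Put $\mu_f=|Vf|^2$. The mean value inequality for the Bargmann transform of a time-frequency shift of $f$ gives
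\begin{equation}\label{mean}
|Vf(u)|^2\le C\mu_f(B(u,1)).
\end{equation}
For a bounded operator $T$ we have
\[
\la TV^*F,g_v\ra=\int\cM(v,u)F(u)\,du .
\]
We shall work with the measures $\kappa_v=|\cM(v,\cdot)|^2=\mu_{T^*g_v}$, which satisfy
\begin{equation}\label{marg}
\kappa_v(\Rn)=\|T^*g_v\|^2,\qquad\int\kappa_v(A)\,dv=\int_A\|Tg_u\|^2du .
\end{equation}
By the closed graph theorem, every $R\in\cR$ is continuous from $L^2$ to $\cS$. Hence $R$ is compact and $\|R^*g_v\|=O(\la v\ra^{-\infty})$. We also need two known results.

\begin{theorem}[\cite{GR,Beals}]\label{known}
A bounded operator belongs to $\Psi$ if and only if $|\cM(v,u)|\le C_N\la u-v\ra^{-N}$ for all $N$. If $A\in\Psi$ is invertible on $\lrd$, then $A^{-1}\in\Psi$.
\end{theorem}

\subsection{The $\tau$-Wigner wave front set and the STFT}
Let $\nu$ be a finite positive measure on $\Rn$. For $\omega\neq0$ we write $\omega\notin\Sigma(\nu)$ if the restriction of $\nu$ to some $\Gamma_\eps(\omega)$ has finite moments of every order. Thus $WF_\tau(f)=\Sigma(|W_\tau f|^2)$.

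\begin{lemma}\label{conv}
If $\gamma\ne0$ is a positive measure with finite moments of every order, then $\Sigma(\nu*\gamma)=\Sigma(\nu)$.
\end{lemma}
\begin{proof}
If $w+y\in\Gamma_\eps(\omega)$ and $w\notin\Gamma_{2\eps}(\omega)$, then $|w+y|\le|y|/\sin\eps$. Hence
\[
\int_{\Gamma_\eps(\omega)}|z|^Nd(\nu*\gamma)\le C\iint\big(1_{\Gamma_{2\eps}(\omega)}(w)|w|^N+|y|^N\big)\,d\nu(w)d\gamma(y).
\]
Conversely, fix a ball $B$ with $\gamma(B)>0$. For $y\in B$ and large $w\in\Gamma_\eps(\omega)$ we have $w+y\in\Gamma_{2\eps}(\omega)$ and $|w+y|\geq|w|/2$. This gives the other inclusion.
\end{proof}

Let $\nu_f=m_*(\mu_f\otimes\mu_f)$ be the image of $\mu_f\otimes\mu_f$ under $m$.

\begin{proposition}\label{WFchar}
For $f\in\lrd$ we have $WF_\tau(f)=\Sigma(\nu_f)$. Moreover, $\omega\notin WF_\tau(f)$ if and only if there is $\eps$ such that, for every $N$,
\begin{equation}\label{point}
|Vf(u)Vf(u')|\le C_N\la m(u,u')\ra^{-N}\qquad\text{whenever }m(u,u')\in\Gamma_\eps(\omega).
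\end{equation}
Finally, for every $F\in L^2(\Rn)$,
\begin{equation}\label{synth}
WF_\tau(V^*F)\subset\Sigma\big(m_*(|F|^2\otimes|F|^2)\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $V_\Phi$ be the STFT on $\Rn$ with window $\Phi=W_\tau g$. The formula for the STFT of a $\tau$-Wigner distribution, recalled in \cite[Section 3.1]{CR}, can be written as
\begin{equation}\label{magic}
|V_\Phi W_\tau f(z,\zeta)|=|Vf(u)Vf(u')|,\qquad z=m(u,u'),\quad J\zeta=u'-u .
\end{equation}
The change of variables $(u,u')\mapsto(z,\zeta)$ preserves Lebesgue measure. We square and integrate in $\zeta$. By Plancherel's theorem $\nu_f=|W_\tau f|^2*|\Phi(-\,\cdot)|^2$, and Lemma \ref{conv} gives the first claim.

By \eqref{mean}, $|Vf(u)Vf(u')|^2\le C\nu_f(B(m(u,u'),2))$. So $\omega\notin\Sigma(\nu_f)$ implies \eqref{point}. Conversely, the density of $\nu_f$ at $z$ is
\[
|\det E'|^{-1}\int|Vf(u)|^2\,|Vf(Qu+(E')^{-1}z)|^2\,du .
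\]
For $z\in\Gamma_\eps(\omega)$, bound one of the two factors $|Vf(u)Vf(u')|$ by \eqref{point} and the integral of the other by the Cauchy--Schwarz inequality. Since $Q$ is invertible, the density is at most $C_N\la z\ra^{-N}\|f\|^2$.

Lastly, for $f=V^*F$, inequality \eqref{repr} gives
\[
\nu_f\le C\,m_*(|F|^2\otimes|F|^2)*m_*(G\otimes G),
\]
and \eqref{synth} follows from Lemma \ref{conv}.
\end{proof}

\section{Characterization of the micro-local operators}

The left-hand side of \eqref{crit} is the $\kappa_v\otimes\kappa_{v'}$-measure of a set of pairs, whereas \eqref{incl} can only be tested on tensors $f\otimes\bar f$. The two lemmas below bridge this gap.

\subsection{Two geometric lemmas}

\begin{lemma}\label{rect}
Let $\kappa,\kappa'$ be absolutely continuous measures on $\Rn$ of mass at most $1$. Let $\Omega\subset\Rn\times\Rn$ be a Boolean combination of $L$ inequalities $\ell(u)+\ell'(u')>t$, with $\ell,\ell'$ linear. If $(\kappa\otimes\kappa')(\Omega)\geq\alpha>0$, there are Borel sets $A,A'$ with
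\[
A\times A'\subset\Omega,\qquad\kappa(A)\kappa'(A')\geq c_L\alpha^{L+1}.
\]
\end{lemma}
\begin{proof}
Put $q=\lceil2L/\alpha\rceil\le3L/\alpha$. For each inequality with $\ell\neq0$, cut $\Rn$ along level sets of $\ell$ into $q$ slabs of equal $\kappa$-measure. The common refinement has at most $q^L$ cells.

For fixed $u'$, each inequality has a constant truth value on all but at most one of its slabs. So the cells on which $1_\Omega(\cdot,u')$ is not constant have total measure at most $L/q\le\alpha/2$. To each cell $A$ associate the semi-algebraic set $A'=\{u':A\times\{u'\}\subset\Omega\}$. Then $\sum_A\kappa(A)\kappa'(A')\geq\alpha/2$, and we take the largest term.
\end{proof}

\begin{lemma}\label{colour}
For $0<\beta<1$ there is a finite Borel partition of $\Rn\setminus\{0\}$ such that any two points $p,q$ in the same class, with $|q|\le|p|$, satisfy $|p-q|\le\beta|p|$ or $|q|\le\beta|p|$.
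\end{lemma}
\begin{proof}
Split the unit sphere into finitely many sets of diameter at most $\beta/2$. Choose an integer $M$ with $(M-1)\beta/2\geq\log(1/\beta)$. Classify $p$ by the set containing $p/|p|$ and by the residue modulo $M$ of $\lfloor2\beta^{-1}\log|p|\rfloor$. Equal integer parts give the first alternative, and distinct ones give the second.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
We may assume $\|T\|\le1$.

\emph{Sufficiency.} Let $f\ne0$ and $\omega\notin WF_\tau(f)$. Choose $\eps$ such that, on $\Gamma_{3\eps}(\omega)$, the measure $\nu_f$ has finite moments and \eqref{point} holds. Let $Z_\rho$ be the set of the pairs $(u,u')$ for which $\Lambda(u,u')$ contains a point $w\in\Gamma_{2\eps}(\omega)$ with $|w|>\rho$. We claim that
\begin{equation}\label{Z}
(\mu_f\otimes\mu_f)(Z_\rho)=O(\rho^{-\infty}).
\end{equation}
The cases $w=m(u,u')$ and $w=m(u',u)$ are covered by the decay of $\nu_f$. Now fix $u_0$ with $Vf(u_0)\ne0$, and apply \eqref{point} to $(u,u)$, $(u,u_0)$ and $(u_0,u)$. We find that $Vf(u)$ decays rapidly on the sets where $u$, $Eu$ or $E'u$ lies in $\Gamma_{2\eps}(\omega)$. This covers the other cases and proves \eqref{Z}.

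Let $z=m(v,v')\in\Gamma_\eps(\omega)$, $|z|\geq1$, and write
\[
VTf(v)\,VTf(v')=\iint\cM(v,u)\cM(v',u')\,Vf(u)Vf(u')\,du\,du' .
\]
The complement of the domain of integration in \eqref{crit} is contained in $Z_{|z|^\delta}$. Applying the Cauchy--Schwarz inequality on the domain and on its complement, we get
\[
|VTf(v)VTf(v')|\le C^{1/2}|z|^{-N/2}\|f\|^2+O(|z|^{-\infty}).
\]
Since $N$ is arbitrary, $\omega\notin WF_\tau(Tf)$ by Proposition \ref{WFchar}.

\medskip
\emph{Necessity.} Suppose that the condition fails for some $\eps$ and $N\geq1$. For each $k$ choose $v_k,v_k'$ violating \eqref{crit} with $\delta=1/k$ and $C=k^{kN}$, and set
\[
z_k=m(v_k,v'_k),\qquad r_k=|z_k|,\qquad\rho_k=r_k^{1/k}.
\]
The integral in \eqref{crit} is at most $1$, so $r_k>k^k$ and $\rho_k>k$. We shall pass to subsequences while keeping the original labels $k$. First we arrange that $z_k/r_k\to\omega$ and $\Gamma_{\eps/2}(\omega)\subset\Gamma_\eps(z_k)$.

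\emph{Step 1: product sets.} Choose unit vectors $\theta_1,\dots,\theta_n$ such that the cone $\{w:\theta_j\cdot w>0\ \forall j\}$ contains $\omega$ and lies in $\Gamma_{\eps/2}(\omega)$. Then
\[
P_k=\{w:\theta_j\cdot w>\rho_k\ \forall j\}\subset\Gamma_{\eps,1/k}(z_k),
\]
and there are $\eta>0$ and $C_0\geq1$ such that
\begin{equation}\label{small}
w\in\Gamma_{2\eta}(\omega)\setminus P_k\quad\Longrightarrow\quad|w|\le C_0\rho_k .
\end{equation}
The set $\Omega_k=\{(u,u'):\Lambda(u,u')\cap P_k=\emptyset\}$ is a Boolean combination of $8n$ linear inequalities, and its $\kappa_{v_k}\otimes\kappa_{v_k'}$-measure is at least $r_k^{-N}$. By Lemma \ref{rect} there are sets with
\[
A_k\times A_k'\subset\Omega_k,\qquad\kappa_{v_k}(A_k)\geq c\,r_k^{-N_1},\qquad\kappa_{v'_k}(A'_k)\geq c\,r_k^{-N_1},
\]
where $c>0$ and $N_1$ do not depend on $k$. At the price of decreasing $c$, we may assume that each of $A_k$, $A'_k$ is bounded and lies in one class of Lemma \ref{colour}, with $\beta=\frac12\tau_0\sin\eta$. Put $D_k=A_k\cup A_k'$. Along a sparser subsequence,
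\begin{equation}\label{sparse}
D_j\subset B(0,\beta\rho_k)\quad\text{for }j<k,\qquad\sum_{j>k}r_j^{-1}\le r_k^{-N_1-2}.
\end{equation}

\emph{Step 2: interferences in the direction $\omega$.} With $C_1=2C_0/\tau_0$, we claim that
\begin{equation}\label{avoid}
p,q\in\bigcup_{j\le k}D_j,\quad m(p,q)\in\Gamma_\eta(\omega)\quad\Longrightarrow\quad|m(p,q)|\le C_1\rho_k .
\end{equation}
Write $\{p,q\}=\{a,a'\}$ with $|a'|\le|a|$. Since $|m(p,q)|\le2|a|$, we may assume $|a|>\rho_k$, and then $a\in D_k$. If one of the two points is in $A_k$ and the other in $A_k'$, then $m(p,q)\notin P_k$ and \eqref{small} applies.

Otherwise, \eqref{sparse} or Lemma \ref{colour} gives $|a'|\le\beta|a|$ or $|a-a'|\le\beta|a|$. Hence $m(p,q)$ is within distance $\beta|a|$ of a point $w\in\{a,Ea,E'a\}$. We have $w\notin P_k$, because $a$ is a component of a pair in $\Omega_k$. Since $|w|\geq\tau_0|a|$, the angle between $w$ and $m(p,q)$ is less than $\eta$, so $w\in\Gamma_{2\eta}(\omega)$. By \eqref{small}, $|a|\le C_0\rho_k/\tau_0$, and \eqref{avoid} follows.

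\emph{Step 3: the test function.} Let $F_k=1_{A_k}\overline{\cM(v_k,\cdot)}$ and $F'_k=1_{A'_k}\overline{\cM(v'_k,\cdot)}$. These functions have $L^2$ norm at most $1$. Define
\[
F=\sum_kr_k^{-1}(s_kF_k+s'_kF'_k),\qquad f=V^*F,
\]
with $s_k,s_k'\in[0,1]$ to be chosen. By the Cauchy--Schwarz inequality, $|F|^2\le C\sum_kr_k^{-1}(|F_k|^2+|F_k'|^2)$. Therefore \eqref{avoid} yields, for every $M$,
\[
\iint_{m(p,q)\in\Gamma_\eta(\omega)}|m(p,q)|^M|F(p)F(q)|^2dp\,dq\le C_M\sum_kr_k^{M/k-1}\sum_{j\le k}r_j^{-1}<\infty .
\]
By \eqref{synth}, $\omega\notin WF_\tau(f)$.

We choose $(s_k,s_k')$ inductively. Let $F^{(k)}$ be the partial sum ending with the $k$-th term. The number $\la TV^*F^{(k)},g_{v_k}\ra$ is an affine function of $s_k$, with slope $r_k^{-1}\kappa_{v_k}(A_k)\geq c\,r_k^{-N_1-1}$. Its modulus is thus less than $\frac c5r_k^{-N_1-1}$ on a subset of the square $[0,1]^2$ of area at most $2/5$. The same holds for $\la TV^*F^{(k)},g_{v'_k}\ra$, as a function of $s_k'$. We take $(s_k,s_k')$ outside both subsets.

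By \eqref{sparse}, the later terms contribute at most $2r_k^{-N_1-2}$ to each of the two numbers. So, for large $k$,
\[
|VTf(v_k)VTf(v_k')|\geq c'\,|z_k|^{-2N_1-2}.
\]
Proposition \ref{WFchar} gives $\omega\in WF_\tau(Tf)$, and $T$ is not $\tau$-micro-local. \qed

\begin{remark}\label{cov}
A covariant metaplectic Wigner distribution $W_\cA f$ is obtained from $W_{1/2}f$ by a Fourier multiplier $e^{-\pi i\zeta\cdot B\zeta}$, with $B$ real and symmetric \cite[Section 4]{CR}. Hence
\[
|V_{W_\cA g}W_\cA f(z,\zeta)|=|V_{W_{1/2}g}W_{1/2}f(z-B\zeta,\zeta)|,
\]
and \eqref{magic} holds for $W_\cA$ with $E=\frac12I+BJ$ and $E'=I-E$. Shift-invertibility means that $E$ is invertible, and then so is $E'=J^{-1}E^TJ$. Apart from the values of the constants, nothing else about $E$ was used above. So Theorem \ref{T1} holds for all covariant shift-invertible distributions.
\end{remark}

\section{Invertible operators}

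\subsection{The class $\cG_\tau$}

\begin{lemma}\label{maps}
A map $b$ belongs to $\cB_\tau$ if and only if
\begin{align}
&|b(v)-b(w)|\le\eps|v-w|+C_\eps\quad\text{for every }\eps>0,\label{b1}\\
&\sup_v|m(b(v),b(Qv))|<\infty.\label{b2}
\end{align}
If $\tau\ne1/2$, then $\cB_\tau$ consists of the bounded maps, and $\cG_\tau=\Psi$.
\end{lemma}
\begin{proof}
Taking $v'=Qv$ in \eqref{Btau} gives \eqref{b2}. Under \eqref{b2} we have
\[
m(b(v),b(Qw))=E(b(v)-b(w))+O(1),\qquad m(v,Qw)=E(v-w),
\]
so that \eqref{Btau} and \eqref{b1} are equivalent.

Suppose $\lambda=(1-\tau)/\tau>1$; the case $\lambda<1$ is symmetric. Then $Q=-\operatorname{diag}(\lambda I_d,\lambda^{-1}I_d)$, and \eqref{b2} says that $b(Qv)=Qb(v)+O(1)$. Write $b=(b_1,b_2)$. We get $|b_1(v)|\le\lambda^{-1}|b_1(Qv)|+C$, and by iteration
\[
|b_1(v)|\le\lambda^{-j}|b_1(Q^jv)|+C'\le\eps|v|+\lambda^{-j}(C_\eps+|b(0)|)+C'.
\]
Letting $j\to\infty$ and then $\eps\to0$, we find $|b_1|\le C'$. For $b_2$ use $Q^{-1}$ in place of $Q$. Bounded maps clearly satisfy \eqref{Btau}, and $\cG_\tau=\Psi$ follows from Theorem \ref{known}.
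\end{proof}

For $b\in\cB_\tau$ we write $\psi(v)=v+b(v)$. By \eqref{b1}, $b$ is locally bounded, $b(v)=o(|v|)$ at infinity, and $\la\psi(v)-\psi(w)\ra\asymp\la v-w\ra$.

\begin{proposition}\label{suff}
Let $T$ be bounded and $b\in\cB_\tau$. We can write $T=T_0+R$, with $R\in\cR$ and $T_0$ satisfying \eqref{Gtau}, if and only if for every $N$
\begin{equation}\label{conc}
\kappa_v\{u:|u-\psi(v)|\geq r\}\le C_N\big(r^{-N}+\la v\ra^{-N}\big),\qquad v\in\Rn,\ r\geq1 .
\end{equation}
In this case $T$ is $\tau$-micro-local.
\end{proposition}
\begin{proof}
The decomposition implies \eqref{conc}, since $\|R^*g_v\|=O(\la v\ra^{-\infty})$. Conversely, assume \eqref{conc}. A bounded change of $b$ makes it constant on unit cubes, hence measurable. By \eqref{mean},
\begin{equation}\label{ptw}
|\cM(v,u)|\le C_N\big(\la u-\psi(v)\ra^{-N}+\la v\ra^{-N}\big).
\end{equation}
Let $\mathbf R$ be the integral operator with kernel $\cM(v,u)1_{|u-\psi(v)|>\la v\ra}$, and put $R=V^*\mathbf RV$. The rows of this kernel have $L^2$ norm $O(\la v\ra^{-\infty})$, so $R\in\cR$. By \eqref{ptw} the remaining part of $\cM$ satisfies \eqref{Gtau}. The Gabor matrix of $T_0=T-R$ is dominated by the convolution of the modulus of this part with $G\otimes G$. Since $\la\psi(v)-\psi(w)\ra\lesssim\la v-w\ra$, it satisfies \eqref{Gtau} as well.

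We now check \eqref{crit} with $\delta=1/2$. Fix $0<\beta<\frac18\sin\eps$. It is enough to consider large $z=m(v,v')$, and to show that $\Lambda(u,u')$ meets $B(z,4\beta|z|)$ outside a set of measure $O(|z|^{-\infty})$.

Suppose $|v|,|v'|\geq\beta|z|$. By \eqref{conc}, outside such a set $u$ and $u'$ are within $\beta|z|$ of $\psi(v)$ and $\psi(v')$. Then \eqref{Btau} gives $|m(u,u')-z|\le3\beta|z|+C_\beta$.

Suppose $|v'|<\beta|z|$. Then $|Ev-z|<\beta|z|$ and $|v|\asymp|z|$, so $|b(v)|\le\beta|z|$. By \eqref{conc}, $|Eu-z|\le3\beta|z|$ outside a set of measure $O(|z|^{-\infty})$. The case $|v|<\beta|z|$ is the same, with $E'u'$ in place of $Eu$.
\end{proof}

This proves Theorem \ref{T2}(i).

\begin{lemma}\label{adj}
If $T_0\in\cG_\tau$, then $T_0\cS\subset\cS$, $T_0^*\in\cG_\tau$ and $T_0^*T_0\in\Psi$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{Gtau} and $\la\psi(v)\ra\asymp\la v\ra$. Given $u$, define $v_0=0$ and $v_{j+1}=u-b(v_j)$. By \eqref{b1}, $|v_{j+1}-v_j|\le\frac12|v_j-v_{j-1}|+C$ with $C\geq1$. Hence $|u-\psi(v_j)|=|v_{j+1}-v_j|\le3C$ for some $j$, and we set $\chi(u)=v_j$. Then
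\[
\la u-\psi(v)\ra\asymp\la v-\chi(u)\ra,\qquad\la\chi(u)-\chi(u')\ra\asymp\la u-u'\ra .
\]
The map $\tilde b(u)=\chi(u)-u=-b(\chi(u))+O(1)$ satisfies
\[
|m(\tilde b(u),\tilde b(u'))|\le\eps|m(u,u')|+\eps|m(\tilde b(u),\tilde b(u'))|+C_\eps .
\]
So $\tilde b\in\cB_\tau$ and $T_0^*\in\cG_\tau$. Finally,
\[
|\la T_0g_u,T_0g_{u'}\ra|\lesssim\int\la v-\chi(u)\ra^{-N}\la v-\chi(u')\ra^{-N}dv\lesssim\la u-u'\ra^{-N}
\]
for $N>n$, and Theorem \ref{known} applies.
\end{proof}

\subsection{Pairs of wave packets}
In the rest of this section $T$ is invertible and $\tau$-micro-local. We normalize it so that, for some $c>0$,
\begin{equation}\label{lower}
\|T\|\le1,\qquad\kappa_v(\Rn)\geq c,\qquad\|Tg_u\|^2\geq c .
\end{equation}
Our aim is \eqref{conc}. We first show that, for suitable $v,v'$, only the point $m(u,u')$ of $\Lambda(u,u')$ matters in \eqref{crit}.

\begin{lemma}\label{dir}
For every $\eps$ we have $\kappa_v(\Rn\setminus\Gamma_\eps(v))=O(|v|^{-\infty})$.
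\end{lemma}
\begin{proof}
Fix a small $\eps'$ and a ball $B$ with $\kappa_0(B)>0$. Let $Z$ be the set of those $u$ for which none of $u,Eu,E'u$ is in $\Gamma_{2\eps'}(Ev)$. If $u'\in B$, every point of $\Lambda(u,u')$ is at bounded distance from $\{0,u,Eu,E'u\}$. So, for any $\delta$ and large $v$, the set $Z\times B$ lies in the domain of \eqref{crit} for the pair $(v,0)$ and the angle $\eps'$. Hence $\kappa_v(Z)=O(|v|^{-\infty})$. The pair $(0,v)$ gives the same conclusion with $E'v$ in place of $Ev$.

By compactness of the sphere, it remains to check the following. If $\omega,\omega_0$ are unit vectors, and both $E\omega$ and $E'\omega$ are positive multiples of elements of $\{\omega_0,E\omega_0,E'\omega_0\}$, then $\omega=\omega_0$. This is clear if $\omega_0$ is an eigenvector of $E$. Otherwise $\lambda=(1-\tau)/\tau\ne1$ and $\omega_0=(x,\xi)$ with $x,\xi\neq0$. Then $\omega=(sx,t\xi)$ with $s,t>0$, and both $\lambda s/t$ and $\lambda^{-1}s/t$ lie in $\{\lambda^{-1},1,\lambda\}$. This forces $s=t$.
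\end{proof}

Let $\cL$ be the set of the matrices $I,E,E',Q,EQ,E'Q$, together with $EQ+E'=(E')^{-1}(E'-E)$ when $\tau\ne1/2$. All of them are invertible.

\begin{lemma}\label{pair}
For every $\eps$ and $N$ there are $\eta,C>0$ such that
\[
(\kappa_v\otimes\kappa_{v'})\{(u,u'):m(u,u')\notin\Gamma_\eps(z)\}\le C|z|^{-N}
\]
whenever $z=m(v,v')$ satisfies $1\le|z|\le\eta|v|$ and $\angle(z,Lv)\geq\eps$ for all $L\in\cL$.
\end{lemma}
\begin{proof}
Otherwise there are $v_k,v_k'$ satisfying the angular condition, with $r_k=|z_k|\to\infty$ and $r_k/|v_k|\to0$, for which the measure is at least $r_k^{-N}$. We may assume $v_k/|v_k|\to\omega$, and then $v_k'/|v_k|\to Q\omega$.

Choose $y\in\Rn$ such that, for both $p=\omega$ and $p=Q\omega$:
\begin{itemize}
\item[(a)] $\sigma(p,y)$, $\sigma(Ep,E'y)$ and $\sigma(Ey,E'p)$ are non-zero;
\item[(b)] each of $m(p,y)$, $m(y,p)$ is linearly independent of each of the vectors $p,Ep,E'p,y,Ey,E'y$.
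\end{itemize}
This is possible because $n\geq2$, so that each requirement fails only on a proper algebraic set. Put $y_k=|v_k|y$, and give the triples $(u,u',u'')$ the measure $\kappa_{v_k}\otimes\kappa_{v_k'}\otimes\kappa_{y_k}$. The set where $m(u,u')\notin\Gamma_\eps(z_k)$ has measure at least $c\,r_k^{-N}$. By Lemma \ref{dir} and \eqref{crit}, for each fixed $\eps'$ the following statements hold outside a set of measure $O(r_k^{-\infty})$:
\begin{itemize}
\item $u\in\Gamma_{\eps'}(v_k)$, $u'\in\Gamma_{\eps'}(v'_k)$ and $u''\in\Gamma_{\eps'}(y_k)$;
\item $\Lambda(u,u')$ meets $\Gamma_{\eps'}(z_k)$;
\item $\Lambda(u,u'')$ meets both $\Gamma_{\eps'}(m(v_k,y_k))$ and $\Gamma_{\eps'}(m(y_k,v_k))$, and the same is true with $u',v_k'$ in place of $u,v_k$.
\end{itemize}
Hence we can select triples $(u_k,u_k',u_k'')$ with $m(u_k,u_k')\notin\Gamma_\eps(z_k)$ which satisfy all these statements with $\eps'=\eps'_k\to0$. In particular, for some positive scalars,
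\[
u_k=\lambda_k(\omega+o(1)),\qquad u_k'=\lambda_k'(Q\omega+o(1)),\qquad u_k''=\lambda_k''(y+o(1)).
\]

We claim that $\lambda_k/\lambda_k''\to1$. Let $(s,t)$ be a limit point of $(\lambda_k,\lambda_k'')/\max\{\lambda_k,\lambda''_k\}$, and put $p=\omega$, $a=m(sp,ty)$, $a'=m(ty,sp)$. By (b), the points of $\Lambda(u_k,u''_k)$ whose directions approach those of $m(p,y)$ and $m(y,p)$ can only be $m(u_k,u_k'')$ or $m(u_k'',u_k)$. So each of $m(p,y)$, $m(y,p)$ is $\sigma$-orthogonal to $a$ or to $a'$. On the other hand, expanding gives
\begin{gather*}
\sigma(m(p,y),a)=(t-s)\,\sigma(Ep,E'y),\qquad\sigma(m(y,p),a')=(s-t)\,\sigma(Ey,E'p),\\
\sigma(m(p,y),a')+\sigma(m(y,p),a)=2\tau(1-\tau)(t-s)\,\sigma(p,y).
\end{gather*}
If $s\neq t$, then by (a) the first two expressions are non-zero. Both terms in the last line must then vanish, which contradicts (a). This proves the claim. In the same way $\lambda_k'/\lambda_k''\to1$.

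It follows that $m(u_k',u_k)=\lambda_k((EQ+E')\omega+o(1))$. When $\tau=1/2$, this point coincides with $m(u_k,u'_k)$. So, for every $\tau$, each non-zero point of $\Lambda(u_k,u'_k)$ other than $m(u_k,u_k')$ makes an angle $o(1)$ with some $Lv_k$, $L\in\cL$. For large $k$ none of them is in $\Gamma_{\eps_k'}(z_k)$. Hence $m(u_k,u_k')\in\Gamma_{\eps_k'}(z_k)$, a contradiction.
\end{proof}

\subsection{Construction of the displacement}
By Rado's centerpoint theorem \cite{Rado}, for each $v$ there is a point $\psi(v)$ such that every closed half-space containing it has $\kappa_v$-measure at least $\kappa_v(\Rn)/(n+1)$, hence at least $c_0=c/(n+1)$. We shall prove that $b(v)=\psi(v)-v$ belongs to $\cB_\tau$ and that \eqref{conc} holds.

The map $\psi$ is locally bounded, because $T^*g_v$ depends continuously on $v$ and so the $\kappa_v$ are locally uniformly tight. If $K$ is open and convex, separation by a hyperplane shows that
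\begin{equation}\label{cp1}
\kappa_v(\Rn\setminus K)<c_0\quad\Longrightarrow\quad\psi(v)\in K .
\end{equation}
Apply this to $\kappa_{v'}$ and the sets $\{u':m(u,u')\in K\}$, and integrate in $u$. We obtain
\begin{equation}\label{cp2}
c_0\,\kappa_v\{u:m(u,\psi(v'))\notin K\}\le(\kappa_v\otimes\kappa_{v'})\{m(u,u')\notin K\}.
\end{equation}
In particular, $m(\psi(v),\psi(v'))\in K$ if the right-hand side is less than $c_0^2$.

\begin{lemma}\label{mono}
For every $\eps$ there is $r_0$ such that, if $|v|,|w|,|v-w|\geq r_0$, then $\psi(v)-\psi(w)\in\Gamma_\eps(v-w)$ and, for every $N$,
\begin{equation}\label{mon}
\kappa_v\{u:u-\psi(w)\notin\Gamma_\eps(v-w)\}\le C_{\eps,N}\big(\la v\ra^{-N}+\la v-w\ra^{-N}\big).
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: nearby points.} Given $\eps$ and $N\geq1$, we find $\eta\le1/2$ and $r_1,C$ such that, for $r_1\le|v-w|\le\eta|v|$,
\begin{equation}\label{loc}
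\kappa_v\{u:u-\psi(w)\notin\Gamma_\eps(v-w)\}\le C|v-w|^{-N}.
\end{equation}
By \eqref{cp1}, after enlarging $r_1$ this also gives $\psi(v)-\psi(w)\in\Gamma_\eps(v-w)$.

Put $h=E(v-w)$ and choose $\eps_1=\eps_1(\eps,\tau)$ with $E^{-1}\Gamma_{\eps_1}(h)\subset\Gamma_\eps(v-w)$. If $z\in B(h/2,\eps_1|h|/10)$, then $z$ and $h-z$ lie in $\Gamma_{\eps_1/2}(h)$ and have length comparable to $|h|$. The points of this ball for which $z$ or $z-h$ is within an angle $2\eps_2$ of some $Lv$, $L\in\cL$, fill a volume $O(\eps_2^{n-1}|h|^n)$. So we can choose $z$ outside this set, provided $\eps_2<\eps_1/2$ is small enough in terms of $\eps_1$.

Define $y$ by $m(v,y)=z$, so that $m(w,y)=z-h$. For small $\eta$ we have $\angle(Lv,Lw)<\eps_2$, and Lemma \ref{pair} applies with the angle $\eps_2$ to both $(v,y)$ and $(w,y)$. By \eqref{cp2}, for large $r_1$ and for $u$ outside a set of $\kappa_v$-measure $C|h|^{-N}$,
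\[
m(u,\psi(y))\in\Gamma_{\eps_1}(h),\qquad-m(\psi(w),\psi(y))\in\Gamma_{\eps_1}(h).
\]
Adding these relations gives $E(u-\psi(w))\in\Gamma_{\eps_1}(h)$, and \eqref{loc} follows.

\emph{Step 2: distant points.} Take $\eta,r_1$ from Step 1 for $\eps/2$ and $N=1$, and put $r_2=2r_1/\eta$. A segment of length at least $r_1$ avoiding $B(0,r_2)$ can be cut into pieces of length between $r_1$ and $2r_1$. Step 1 applies to each piece. By convexity, the increment of $\psi$ along the segment makes an angle less than $\eps/2$ with it.

If the segment from $w$ to $v$ contains a point $y_0\in B(0,r_2)$, move $y_0$ by a vector of length $5r_2$ orthogonal to $v-w$, obtaining a point $y$. For large $r_0$, the segments from $w$ to $y$ and from $y$ to $v$ avoid $B(0,r_2)$ and make an angle less than $\eps/2$ with $v-w$. In either case $\psi(v)-\psi(w)\in\Gamma_\eps(v-w)$.

To prove \eqref{mon}, double $r_0$ and take $\eta,r_1$ from Step 1 for the given $\eps$ and $N$. Let $y$ be the point of the segment from $v$ to $w$ at distance $s=\min\{\eta|v|,|v-w|/2\}$ from $v$. If $s<r_1$, then \eqref{mon} is trivial. Otherwise we add $\psi(y)-\psi(w)\in\Gamma_\eps(v-w)$ to $u-\psi(y)\in\Gamma_\eps(v-w)$. By \eqref{loc} the latter holds outside a set of measure $Cs^{-N}$.
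\end{proof}

\begin{lemma}\label{lip}
We have $|\psi(v_1)-\psi(v_2)|\le C\la v_1-v_2\ra$. Moreover, \eqref{conc} and \eqref{b2} hold.
\end{lemma}
\begin{proof}
Take $\eps=1/10$ and the corresponding $r_0$ in Lemma \ref{mono}. Since $\psi$ is locally bounded, we may assume $|v_1|,|v_2|\geq r_0$. Let $B$ be the open ball having $\psi(v_1)$ and $\psi(v_2)$ as endpoints of a diameter. It consists of the points $u$ for which $u-\psi(v_1)$ and $u-\psi(v_2)$ form an obtuse angle.

Suppose $|v|\geq r_0$ and $|v-v_1|\geq10|v_1-v_2|+2r_0$. Then any vector of $\Gamma_\eps(v-v_1)$ forms an acute angle with any vector of $\Gamma_\eps(v-v_2)$. By \eqref{mon},
\[
\kappa_v(B)\lesssim\la v\ra^{-n-1}+\la v-v_1\ra^{-n-1}+\la v-v_2\ra^{-n-1}.
\]
For the remaining $v$ we use $\kappa_v(B)\le1$. Now \eqref{marg} and \eqref{lower} give
\[
c|B|\le\int\kappa_v(B)\,dv\lesssim\la v_1-v_2\ra^n,
\]
which is the first claim.

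Next let $r_0\le r\le|v|/2$ and $w_\pm=v\pm re$, with $|e|=1$. By \eqref{mon}, outside a set of $\kappa_v$-measure $C_Nr^{-N}$ the vectors $u-\psi(w_\pm)$ form an obtuse angle. Then $u$ lies in the ball with diameter $\psi(w_-),\psi(w_+)$, and $|u-\psi(v)|\le Cr$ by the first claim. This proves \eqref{conc}, as the left-hand side of \eqref{conc} is bounded and non-increasing in $r$.

Finally, there is $\eps_0\le1/10$ such that for every $v\neq0$ some line makes an angle at least $\eps_0$ with all the $Lv$, $L\in\cL$. Choose $z$ on this line, of large length independent of $v$. Put $v_\pm'=Qv\pm(E')^{-1}z$, so that $m(v,v'_\pm)=\pm z$. For large $v$, Lemma \ref{pair} and \eqref{cp2} give
\[
p_\pm=m(\psi(v),\psi(v'_\pm))\in\Gamma_{\eps_0}(\pm z).
\]
These two vectors form an obtuse angle and their difference is bounded, so both are bounded. By the first claim, $m(b(v),b(Qv))=m(\psi(v),\psi(Qv))$ is bounded too.
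\end{proof}

\begin{lemma}\label{flat}
The map $b$ satisfies \eqref{b1}.
\end{lemma}
\begin{proof}
Given any $w_k\in\Rn$ and $r_k\to\infty$, put
\[
\psi_k(x)=r_k^{-1}\big(\psi(w_k+r_kx)-\psi(w_k)\big).
\]
It suffices to show that a subsequence converges locally uniformly to the identity. Indeed, a failure of \eqref{b1} provides $v_k,w_k$ with $r_k=|v_k-w_k|\to\infty$ and $|\psi_k(x_k)-x_k|\geq\eps$ at the unit vectors $x_k=(v_k-w_k)/r_k$.

By Lemma \ref{lip}, $|\psi_k(x)-\psi_k(x')|\le C|x-x'|+C/r_k$. The Arzel\`a--Ascoli argument gives a subsequence converging locally uniformly to a Lipschitz map $\psi_\infty$ with $\psi_\infty(0)=0$. We may also assume that $|w_k+r_kx|\to\infty$ for all $x$ but at most one. By Lemma \ref{mono} and continuity, $\psi_\infty(x)-\psi_\infty(x')$ is always a non-negative multiple of $x-x'$. Taking $x'=0$ gives $\psi_\infty(x)=\lambda(x)x$, and taking $x,x'$ independent gives $\lambda(x)=\lambda(x')$. Hence $\psi_\infty(x)=\lambda x$ with a constant $\lambda\geq0$. From \eqref{conc} we deduce, for almost every $x$ and every $s>0$,
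\begin{equation}\label{limit}
\kappa_{w_k+r_kx}\big(\Rn\setminus B(\psi(w_k)+\lambda r_kx,\,sr_k)\big)\to0 .
\end{equation}

Let $D_k=B(w_k,r_k)$ and $\lambda'>\lambda$. By \eqref{limit}, \eqref{lower} and \eqref{marg},
\[
(c-o(1))|D_k|\le\int_{D_k}\kappa_v\big(B(\psi(w_k),\lambda'r_k)\big)\,dv\le(\lambda')^n|D_k| .
\]
Thus $\lambda^n\geq c$. This holds for all choices of $w_k$ and $r_k$, so there is $c_1>0$ such that
\begin{equation}\label{colip}
|\psi(v)-\psi(w)|\geq c_1|v-w|\qquad\text{for large }|v-w| .
\end{equation}

To show that $\lambda=1$, consider $P(v,u)=\cM(v,u)\la T^{-1}g_v,g_u\ra$. Since $V$ is an isometry, the following integrals converge absolutely, with uniform bounds:
\begin{gather*}
\int P(v,u)\,du=\la T^{-1}g_v,T^*g_v\ra=1,\\
\int P(v,u)\,dv=\la Tg_u,(T^{-1})^*g_u\ra=1 .
\end{gather*}
With $D_k'=B(\psi(w_k),\lambda r_k)$ we obtain
\[
|D_k|-|D_k'|=\iint_{v\in D_k,\ u\notin D_k'}P-\iint_{v\notin D_k,\ u\in D'_k}P .
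\]
By the Cauchy--Schwarz inequality in $u$,
\[
|1-\lambda^n|\,r_k^n\lesssim\int_{D_k}\kappa_v(\Rn\setminus D'_k)^{1/2}dv+\int_{\Rn\setminus D_k}\kappa_v(D_k')^{1/2}dv .
\]
Put $A=1+2\lambda/c_1$. The region $|v-w_k|\le Ar_k$ contributes $o(r_k^n)$, by \eqref{limit} and dominated convergence in the variable $x$. Outside it, \eqref{colip} gives $\operatorname{dist}(\psi(v),D'_k)\geq c_1|v-w_k|/2$, so the contribution is $O(1)$ by \eqref{conc}. Hence $\lambda=1$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}(ii)}
By Lemmas \ref{maps}, \ref{lip} and \ref{flat}, we have $b\in\cB_\tau$ and \eqref{conc} holds. Proposition \ref{suff} gives $T=T_0+R$ with $T_0\in\cG_\tau$ and $R\in\cR$.

To obtain equality in \eqref{incl}, we show that $T^{-1}$ is $\tau$-micro-local. Let $\Pi\in\Psi\cap\cR$ be the orthogonal projection onto the span of finitely many Hermite functions. Since $R$ is compact, we can arrange that $\|T^{-1}\|\,\|R(I-\Pi)\|\le1/2$. Then $\|f\|\lesssim\|T_0f\|+\|\Pi f\|$, so $A=T_0^*T_0+\Pi$ is invertible. By Lemma \ref{adj} and Theorem \ref{known}, $A^{-1}\in\Psi$. From $A=T_0^*T-T_0^*R+\Pi$ we get
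\[
T^{-1}=A^{-1}\big(T_0^*+(\Pi-T_0^*R)T^{-1}\big).
\]
By Lemma \ref{adj} the second factor is in $\cG_\tau+\cR$. So both factors are $\tau$-micro-local, and hence so is $T^{-1}$.

If $T$ is unitary, then \eqref{ptw} holds for $T$, and also for $T^*=T^{-1}$ with a map $\tilde\psi(u)=u+o(|u|)$. For $|u|\le2|v|$ we have $\la u-\psi(v)\ra\lesssim\la v\ra$, so the estimate for $T$ gives \eqref{Gtau}. For $|u|>2|v|$ we have $\la v-\tilde\psi(u)\ra\gtrsim\la u\ra\gtrsim\la u-\psi(v)\ra$, so the estimate for $T^*$ gives \eqref{Gtau}. Thus $T\in\cG_\tau$. \qed

\section{Consequences and examples}

\subsection{Vector spaces of micro-local operators}
\begin{proof}[Proof of Corollary \ref{C3}]
If $\|T-I\|<1$, then $T$ is invertible and $|\cM(v,v)|\geq1-\|T-I\|>0$. By Theorem \ref{T2}(ii) and \eqref{ptw},
\[
|\cM(v,v)|\lesssim\la b(v)\ra^{-1}+\la v\ra^{-1}.
\]
Hence $b$ is bounded, and $T\in\Psi+\cR$ by Theorem \ref{known}. If $T$ belongs to a vector space of $\tau$-micro-local operators containing $I$, apply this to $I+sT$ with small $s\neq0$. Conversely, $\Psi+\cR$ is such a vector space by Theorem \ref{T2}(i).
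\end{proof}

\subsection{Examples}
The first example, together with Lemma \ref{maps}, proves Theorem \ref{T2}(iii).

\begin{example}\label{ex1}
Let $\phi$ be real and smooth on $\R^d$, with bounded derivatives of order at least two, and let $Tf=e^{2\pi i\phi}f$. Put $\phi_x(t)=\phi(x+t)-\phi(x)-t\cdot\nabla\phi(x)$. For $v=(x,\xi)$, the function $T^*g_v$ is, up to a phase factor, the time-frequency shift of $e^{-2\pi i\phi_x}g$ by $(x,\xi-\nabla\phi(x))$. The functions $e^{-2\pi i\phi_x}g$ form a bounded subset of $\cS$. So the estimate \eqref{Gtau} holds with
\[
b_0(x,\xi)=(0,-\nabla\phi(x)).
\]
Since $\kappa_v$ has mass $1$, any $b\in\cB_\tau$ satisfying \eqref{conc} differs from $b_0$ by a bounded map. Therefore $T$ is $\tau$-micro-local if and only if $b_0\in\cB_\tau$. For $\tau\ne1/2$ this means that $\nabla\phi$ is bounded. For $\tau=1/2$ it means that, for every $\eps>0$,
\begin{equation}\label{grad}
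|\nabla\phi(x)+\nabla\phi(y)|\le\eps|x+y|+C_\eps .
\end{equation}
Condition \eqref{grad} holds whenever $\phi$ is even and its Hessian vanishes at infinity: integrate the Hessian along the segment from $-y$ to $x$.

Let $1<\alpha<2$. For $\phi$ a non-zero multiple of $\la x\ra^\alpha$, we get a unitary operator in $\cG_{1/2}$. It is not in $\Psi+\cR$, because $b_0$ is unbounded. For $\phi$ a non-zero multiple of $x_1\la x\ra^{\alpha-1}$, the gradient is even and unbounded, so $T$ is not $\tau$-micro-local for any $\tau$.
\end{example}

\begin{example}
Invertibility cannot be dropped from Theorem \ref{T2}(ii). For large $\ell$, put
\[
Tf=\sum_{j\in\ell\mathbb Z^n}\la f,g_j\ra g_{2j}.
\]
This operator is bounded, and $|\cM(v,u)|\le C_N\la u-v/2\ra^{-N}$. The second part of the proof of Proposition \ref{suff}, with $z/2$ in place of $z$, shows that $T$ is $\tau$-micro-local for every $\tau$. But $|\cM(2j,j)|\geq1/2$ for $j\in\ell\mathbb Z^n$, which is incompatible with \eqref{ptw}. So $T\notin\cG_\tau+\cR$.
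\end{example}

\subsection{Schr\"odinger equations}
Let $a$ be a real smooth symbol on $\Rn$ with bounded derivatives of order at least two, and let $\chi_t$ be the flow of $2\pi\dot z=-J\nabla a(z)$. Tataru \cite{Tataru} proved that the unitary propagator satisfies
\begin{equation}\label{tat}
|\la e^{itOp_w(a)}g_u,g_v\ra|\le C_{N,t}\la v-\chi_t(u)\ra^{-N}\qquad\text{for all }N .
\end{equation}
The propagation results of \cite{CGR,GT} concern perturbations in $S^0_{0,0}$ of a quadratic Hamiltonian. For real perturbations we can now allow any growth of order less than two, under a parity condition.

\begin{corollary}
Let $a=q+p$ be as above, where $q$ is a real quadratic form with flow $S_t$ and $\nabla p\in\cB_{1/2}$. For example, $p$ may be even, with Hessian vanishing at infinity. Then
\[
WF_{1/2}(e^{itOp_w(a)}f)=S_t\,WF_{1/2}(f),\qquad f\in\lrd,\ t\in\R .
\]
\end{corollary}
\begin{proof}
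Put $U=e^{-itOp_w(q)}e^{itOp_w(a)}$. Composing the estimates \eqref{tat} for $q$ and $a$, we get $|\la Ug_u,g_v\ra|\le C_N\la v-u-b(u)\ra^{-N}$, where
\[
b(u)=S_t^{-1}\chi_t(u)-u=-\frac1{2\pi}\int_0^tS_s^{-1}J\nabla p(\chi_s(u))\,ds .
\]
Since $\nabla p\in\cB_{1/2}$, the sum $y(s)=\chi_s(u)+\chi_s(u')$ satisfies $|\dot y|\le C(|y|+1)$. By Gronwall's lemma, $|y(s)|\le C_t\la u+u'\ra$ for $|s|\le|t|$. Inserting this in the integral gives $b\in\cB_{1/2}$, so $U^*\in\cG_{1/2}$. By Theorem \ref{T2}, $U^*$ preserves $WF_{1/2}$, and hence so does $U$. We conclude by the symplectic covariance $W_{1/2}(e^{itOp_w(q)}h)=(W_{1/2}h)\circ S_t^{-1}$.
\end{proof}

The case $q=0$, $p=x_1\la x\ra^{\alpha-1}$ of Example \ref{ex1} shows that the parity condition cannot be omitted.

\end{document}
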